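# Faster Construction of Sparse Navigable Graphs, and the Exact Approximation Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhang gave an $O(n^2\log^2 n)$-time $O(\log n)$-approximation for the sparsest $\alpha$-navigable graph on an $n$-point metric. Let $\bar k$ be the optimal average degree. We obtain ratio $(1+\varepsilon)(1+\ln(n/\bar k))$ in time $O(n^2\log 2\bar k)$. This time is always $O(n^2\log n)$, and it is the optimal $O(n^2)$ when $\bar k=O(1)$. A variant runs in $O(n^2)$ time on every input, with ratio $O(\log^2 n)$. We also show that the leading constant of our ratio is optimal: for every rational $\alpha\ge1$, ratio $(1-\varepsilon)\ln n$ is NP-hard, even for Euclidean metrics with distinct distances.

## 1. Introduction

Let $(P,d)$ be an $n$-point metric given by its distance matrix, with $n\ge2$, and let $\alpha\ge1$. For a source $s$, a point $p$ *covers* the targets in
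$$S_s(p)=\{t\in P\setminus\{s\}:\ \alpha\, d(p,t)<d(s,t)\}.$$
Every target covers itself, and $s$ covers nothing. A directed graph $(P,E)$ is *$\alpha$-navigable* if the out-neighbors of each $s$ cover $P\setminus\{s\}$.

Let $k_s$ be the least possible out-degree of $s$. The minimum number of edges is $\mathrm{OPT}=\sum_s k_s$. Put $\bar k=\mathrm{OPT}/n$.

### Previous results

Khanna, Padaki and Waingarten [KPW] and Conway et al. [C+] introduced the problem of approximating OPT. Greedy Set Cover gives ratio $1+\ln(n/k_s)$ for each source in total time $O(n^3)$. For ratio $O(\log n)$, these papers obtained times $\tilde O(n\,\mathrm{OPT})$ and $\tilde O(\min\{n\,\mathrm{OPT},n^{2.5}\})$, respectively. Conway et al. also obtained $\tilde O(n^2)$ for $\alpha=1$ with distinct distances.

The fastest known general algorithm is due to Chen and Zhang [CZ]. It has ratio $O(\log n)$ and runs in $O(n^2\log^2n)$ time. They also outline a refinement to ratio $(1+\varepsilon)(1+\ln n)$. The bicriteria algorithms of [KPW, CZ2, C+2] compare against the optimum for a larger $\alpha$, and so do not approximate OPT.

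Two kinds of lower bound are known.

- Any $o(n)$-approximation needs $\Omega(n^2)$ distance queries, even for $\alpha=1$ and $\max_s k_s\le3$ [KPW, Theorem 5].
- Ratio $c\ln n$ is NP-hard for some $c>0$ [KPW, C+, CZ2]. The best explicit constant I know of is essentially $1/3$, for $\alpha=1$ [C+]. Chen and Zhang point out that these results do not show the constant $1$ to be optimal.

### New results

**Theorem 1.** Fix $\varepsilon>0$. There are three randomized algorithms that, given any metric and any $\alpha\ge1$, always output an $\alpha$-navigable graph. With probability at least $1-n^{-3}$ they satisfy the following respective bounds.

- **(a)** The time is $O(n^2\log 2\bar k)$, and $|E|\le(1+\varepsilon)\bigl(1+\ln(n/\bar k)\bigr)\,\mathrm{OPT}$.
- **(b)** The time is $O(n^2\log n)$, and every $s$ has out-degree at most $(1+\varepsilon)\bigl(1+\ln(n/k_s)\bigr)k_s$.
- **(c)** The time is $O(n^2)$, and every $s$ has out-degree $O(k_s\log^2 n)$.

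The hidden constants depend only on $\varepsilon$. The algorithms are not given $\bar k$.

**Theorem 2.** Fix a rational $\alpha\ge1$ and $\varepsilon\in(0,1)$. It is NP-hard to find an $\alpha$-navigable graph whose size is within a factor

- **(a)** $(1-\varepsilon)\ln n$ of OPT, even on Euclidean metrics with pairwise distinct distances;
- **(b)** $(1-\varepsilon)(1-\theta)\ln n$ of OPT on Euclidean metrics with $\bar k\ge n^\theta$, for any fixed rational $\theta\in(0,1)$.

Theorem 1(a) and (b) improve both the time and the ratio of [CZ]. The $\Omega(n^2)$ lower bound is matched exactly by (c), and by (a) when $\bar k=O(1)$. Theorem 2 shows that the ratio in Theorem 1(a) has the optimal leading constant at every polynomial density. I do not obtain the optimal ratio and $O(n^2)$ time simultaneously when $\bar k$ is unbounded.

### Ideas and credit

We keep the idea of [CZ] that shared pivots can bound both set sizes and element frequencies. It rests on the center selection of Thorup and Zwick [TZ]. Section 3 builds these pivots for all scales in total time $O(n^2)$.

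The main new step is the covering procedure of Section 4. Chen and Zhang run $O(\log n)$ rounds per source, each learning good sets afresh. We instead sample single incidences ("votes"), keep one weight per set throughout, and test a set with probability equal to its weight. One potential function bounds both the number of tests and the length of the run.

Voting appears in [C+]. Multiplicative weights driven by sampled elements appear in [KY, GKL]. Tests with growing samples are familiar from bandit elimination [EMM].

The hardness reduction perturbs an ultrametric. It uses the cover-free families of Kautz and Singleton [KS] to survive tie-breaking.

## 2. Preliminaries

We use a RAM with unit-cost arithmetic, comparisons and random sampling. Here $\log$ is the base-2 logarithm. For $0<x\le n$, define
$$G(x)=x\ln(en/x).$$
This function is increasing and concave, and $G(x)\ge x$. For arguments in $(0,n]$,
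$$G(x)\le c\,G(x')\ \ \text{if } x\le cx',\ c\ge1;\qquad\quad G(yx)\le 2\sqrt y\,G(x)\ \ \text{if } 0<y\le1. \tag{1}$$
The second bound follows from $G(yx)\le y(1+\ln(1/y))G(x)$ and $1+\ln(1/y)\le2/\sqrt y$.

**Lemma 3 (standard).** Let $1\le K\le n$, and start with at most $n$ uncovered elements. Suppose that each step is taken while more than $K$ elements are uncovered, and covers at least a $1/K$ fraction of them. Then there are at most $G(K)$ steps. If at most $K$ elements remain at the end, then the number of steps plus the number of remaining elements is at most $G(K)$.

*Proof.* With $u$ uncovered elements, consider the potential $\int_0^u\min\{1,K/x\}\,dx$. It starts at most $G(K)$. Each step lowers it by at least $(u/K)(K/u)=1$. It equals $u$ when $u\le K$. ∎

In particular, exact greedy gives out-degree at most $G(k_s)$. We use it when $n$ is below a constant depending on $\varepsilon$, so from now on $n$ is large. We assume $\varepsilon\le1/20$ and prove Theorem 1 with $(1+\varepsilon)^7$ in place of $1+\varepsilon$. Rescaling $\varepsilon$ then gives the stated form.

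We also use Ville's inequality: a nonnegative supermartingale starting at $M_0$ ever reaches $x$ with probability at most $M_0/x$.

## 3. Pivots for all scales in quadratic time

A *level* is a power of two $D$ with $1\le D\le n$. Let $D_*>n/2$ be the largest level. Put $F_D=\lfloor n/D\rfloor\ge n/(2D)$ and $c_0=330$.

**Lemma 4.** One can compute an ordering $A_t$ of $P$ for each $t\in P$, and the following data for each level $D$:

- a pivot set $R_D\subseteq P$;
- the values $\mu_D(t)=\min_{r\in R_D}d(r,t)$, where $\min\emptyset=\infty$;
- a list $L_D(p)$ of at most $F_D$ points, for each $p\in P$.

These data always satisfy:

1. $R_1=\emptyset$ and $|R_D|\le c_0G(D)$.
2. If $d(p,t)<\mu_D(t)$, then $t\in L_D(p)$, and $p$ is among the first $F_D$ entries of $A_t$.

The time is $O(n^2)$ with probability at least $1-n^{-4}$.

*Proof.* We do not sort. Instead, apply linear-time selection to successively shorter prefixes of $A_t$, so that for every $D$ the first $F_D$ entries are $F_D$ nearest points to $t$. This costs $O(\sum_DF_D)=O(n)$ per $t$. Each of these prefixes contains $t$.

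At level 1 take $L_1(p)=P$. To build a level $D\ge2$, start from the pivots of level $D/2$ and maintain the current nearest-pivot distances $\mu$. The current *cluster* of $p$ is
$$I(p)=\{t:d(p,t)<\mu(t)\}\subseteq L_{D/2}(p).$$
By this inclusion, computing $I(p)$ or inserting $p$ as a pivot costs $O(n/D)$. Clusters only shrink, and the cluster of a pivot is empty.

Let $m=\lceil22G(D)\rceil$. An *attempt* has three steps.

1. Insert $m$ independent uniformly random points.
2. Find the points $t$ with no pivot among the first $F_D$ entries of $A_t$. Abort if there are more than $D$ of them. Otherwise insert them all.
3. Scan $P$ in uniformly random order. At $p$, first insert $p$ if $|I(p)|>n/D$, and then set $L_D(p)=I(p)$. Abort if this step makes more than $m+D$ insertions.

An aborted attempt is discarded and repeated. Each attempt costs $O(n^2/D)$.

A completed attempt establishes property 2 and adds at most $2(m+D)\le48G(D)$ pivots. By (1),
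$$|R_D|\le 96\,G(D)\sum_{i\ge0}2^{-i/2}\le c_0G(D).$$

It remains to bound the probability of aborting. The expected number of points found in step 2 is at most $n(1-F_D/n)^m\le ne^{-m/(2D)}$.

During step 3, define
$$W=\{p:|I(p)|>n/D\},\qquad b_t=|\{p\in W:t\in I(p)\}|,\qquad \Phi=\sum_tb_t.$$
Then $\Phi\ge|W|n/D$, and initially $\Phi\le2n^2/D$. No point of $W$ has been scanned, and $W$ changes only at insertions. So, conditional on the scan up to the latest insertion, the next inserted point is uniform in $W$.

If that point is the $j$-th closest to $t$ among the $b_t$ points counted by $b_t$, then $b_t$ drops to at most $j-1$. The expected decrease of $\Phi$ is therefore at least
$$\sum_t\frac{b_t^2}{2|W|}\ \ge\ \frac{\Phi^2}{2n|W|}\ \ge\ \frac{\Phi}{2D}.$$
After $m$ insertions we thus have $\mathbb E|W|\le2ne^{-m/(2D)}$, where $W=\emptyset$ if the scan ends sooner. All later insertions come from this set $W$.

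By Markov's inequality, an attempt aborts with probability at most
$$3(n/D)e^{-m/(2D)}\le 3(n/D)(en/D)^{-11}\le\tfrac12(D/n)^{10}.$$
Except with probability $n^{-5}$ per level, a level $D\le\sqrt n$ needs one attempt, and a larger level needs $O(\log n)$ attempts. The total time is then $O(n^2+n^{3/2}\log n)=O(n^2)$. ∎

From now on these data are fixed. For a source $s$, the targets not covered by $R_D\setminus\{s\}$ are exactly
$$U_D=\{t\ne s:\ d(s,t)\le\alpha\mu_D(t)\}.$$
If $t\in U_D\cap S_s(p)$, then $d(p,t)<\mu_D(t)$. Hence
$$t\in U_D\cap S_s(p)\ \Longrightarrow\ t\in L_D(p)\ \text{ and }\ p\in A_t[1..F_D]. \tag{2}$$

## 4. Covering the targets of one source

Put $\gamma=\varepsilon^2/(8c_0^2)$. Throughout this section, fix:

- a source $s$ and a target set $V\subseteq P\setminus\{s\}$;
- levels $D\le H$ with $H\ge2$, and write $F=F_D$;
- a real number $K$ with $1\le K\le\min\{n,D/\gamma\}$.

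The number $K$ is a guess for $k_s$, and $H$ controls the error probability.

We maintain the set $U\subseteq V\cap U_D$ of uncovered targets in an array with position pointers. Sampling, membership and deletion then take constant time. Let
$$q_p=|S_s(p)\cap U|/|U|.$$
By (2), scanning $U$ or $L_D(p)$ finds $S_s(p)\cap U$ in time $O(\kappa)$, where $\kappa=\min\{|U|,F\}$.

### 4.1 A test with cheap rejections

**Lemma 5.** There is a randomized procedure $\mathrm{Test}(p)$ with these properties.

1. It never accepts if $q_p<1/K$.
2. It accepts with probability at least $1/2$ if $q_p\ge(1+\varepsilon)/K$.
3. Its expected time is $O\bigl(\min\{K,F\}+\kappa\cdot\Pr[\text{accept}]\bigr)$.

*Proof.* Let $\tau_j=(1+\varepsilon2^{-j})/K$ and $a_j=8^j\lceil64K/\varepsilon^2\rceil$. Run rounds $j=1,2,\dots$ as follows.

- If $a_j\ge\kappa$, compute $q_p$ exactly and stop, accepting if and only if $q_p\ge1/K$.
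- Otherwise draw $a_j$ fresh independent samples from $U$. Reject if $p$ covers less than a $\tau_j$ fraction of them, and continue otherwise.

Property 1 is clear. Round $j$ costs $O(\min\{a_j,\kappa\})$, and all rounds together cost $O(\kappa)$.

Chebyshev's inequality gives two bounds for a sampling round $j$. If $q_p\ge\tau_{j-1}$, the round rejects with probability at most
$$\frac{q_p}{a_j(q_p-\tau_j)^2}\le\frac{\tau_{j-1}}{a_j(\tau_{j-1}-\tau_j)^2}\le\frac{2^{-j}}{32}.$$
If $q_p\le\tau_{j+1}$, the round is passed with probability at most
$$\frac{2/K}{a_j(\tau_j-\tau_{j+1})^2}\le\frac1{16}.$$

Let $J$ be the least $j\ge1$ with $q_p\ge\tau_{j-1}$, or $\infty$ if there is none. By the first bound, a test that reaches round $J$ accepts with probability at least $1/2$. The case $J=1$ gives property 2. It also follows that the rounds $j\ge J$ have expected total cost $O(\kappa\Pr[\text{accept}])$.

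If $j<J$, the second bound applies to rounds $1,\dots,j-2$. So round $j$ is reached with probability at most $16^{2-j}$. The rounds $j<J$ thus have expected total cost $O(\sum_ja_j16^{-j})=O(K)$. Their cost is also $O(\kappa)=O(F)$. ∎

### 4.2 The voting process

Set
$$\delta=(\gamma/H)^{14},\qquad \lambda=\frac{\varepsilon(1+\varepsilon)^2}{KF},\qquad T=\left\lceil\frac{KF}{\varepsilon^2}\ln\frac{2KH}{\delta^2}\right\rceil.$$
Since $K\le H/\gamma$, we have $T=O(KF\log H)$.

Each point $p$ has a vote count $v_p$, initially $0$. After $i$ ticks, its *weight* is
$$w_p=\frac{(1+\varepsilon)^{v_p}}{KH\,(1+\lambda)^{i}}.$$
We store the numerators and the common denominator, so any weight is available in constant time.

**Trial$(K,D)$.** Set $U=V\cap U_D$. While $|U|>K$ and fewer than $T$ ticks have been made, make the following *tick*.

1. Draw $t\in U$ and $j\in\{1,\dots,F\}$ uniformly and independently. Let $p=A_t[j]$. If $t\notin S_s(p)$, end the tick.
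2. Otherwise $p$ *receives a vote*. With probability $\min\{1,w_p\}$, run $\mathrm{Test}(p)$. If it accepts, call $p$ *accepted* and delete $S_s(p)$ from $U$.
3. Increase $v_p$ by one.

If $|U|>K$ at the end, the trial *fails*. Otherwise it *succeeds*, and returns the set $N$ consisting of the accepted points and the remaining points of $U$.

On success, $N\cup R_D$ covers $V$, and $|N|\le G(K)$ by Lemma 3. A trial with $K=n$ succeeds immediately.

By (2), conditional on the past, a tick gives $p$ a vote with probability exactly $r_p=q_p/F$. Define the potential
$$Y_p=\begin{cases}1+w_p&\text{if $p$ has not been accepted,}\\0&\text{otherwise.}\end{cases}$$

**Lemma 6.** Conditional on the past, the expected change of $Y_p$ in one tick is at most $-\tfrac12\varepsilon^2r_pw_p$.

*Proof.* If $p$ is already accepted, then $r_p=0$ and $Y_p$ stays $0$. Assume that it is not.

Suppose $q_p<(1+\varepsilon)/K$. Then $\varepsilon(1+\varepsilon)r_p\le\lambda\le1$. Acceptance can only lower $Y_p$, so the expected change is at most
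$$w_p\left(\frac{1+\varepsilon r_p}{1+\lambda}-1\right)=w_p\,\frac{\varepsilon r_p-\lambda}{1+\lambda}\le-\tfrac12\varepsilon^2r_pw_p.$$

Suppose instead $q_p\ge(1+\varepsilon)/K$. Given a vote, $p$ is accepted with probability $\pi\ge\frac12\min\{1,w_p\}$, so $\pi(1+w_p)\ge w_p/2$. Division by $1+\lambda$ can only lower $Y_p$. Hence the expected change is at most
$$r_p\bigl[(1-\pi)(1+(1+\varepsilon)w_p)-(1+w_p)\bigr]\le r_pw_p\left(\varepsilon-\tfrac12\right)\le-\tfrac12\varepsilon^2r_pw_p.\qquad∎$$

**Lemma 7 (success).** If $K\ge(1+\varepsilon)^4k_s$, the trial fails with probability at most $3K\delta$.

*Proof.* Let $\Lambda_p$ be the sum of $r_p$ over the ticks so far, and let
$$Z_p=(1+\varepsilon)^{-v_p}\exp\!\left(\tfrac{\varepsilon}{1+\varepsilon}\Lambda_p\right).$$
A tick multiplies $(1+\varepsilon)^{-v_p}$ by a factor with expectation $1-\frac{\varepsilon}{1+\varepsilon}r_p$. So $Z_p$ is a nonnegative supermartingale starting at $1$. By Lemma 6, $Y_p$ is a nonnegative supermartingale starting at most $2$.

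Let $N^*$ be an optimal neighborhood of $s$. By Ville's inequality, except with probability $3k_s\delta$, both $Y_p$ and $Z_p$ stay below $1/\delta$ for all $p\in N^*$. Suppose this happens and the trial fails, so that it makes all $T$ ticks.

Just before its last vote, a point $p\in N^*$ was not accepted, so its weight was at most $1/\delta$. Its final count therefore satisfies
$$(1+\varepsilon)^{v_p}\le2KH\delta^{-1}e^{\lambda T}.$$
This also holds if $v_p=0$. Combining it with $Z_p\le1/\delta$ gives
$$\frac{\varepsilon}{1+\varepsilon}\Lambda_p\le\lambda T+\ln\frac{2KH}{\delta^2}\le\frac{\varepsilon T}{KF}\bigl((1+\varepsilon)^2+\varepsilon\bigr)<\frac{\varepsilon(1+\varepsilon)^3T}{KF}.$$
Thus $\Lambda_p<T/(k_sF)$ for every $p\in N^*$.

However, $N^*$ covers $U$ at every tick, so $\sum_{p\in N^*}r_p\ge1/F$ at every tick. This gives $\sum_{p\in N^*}\Lambda_p\ge T/F$, a contradiction. ∎

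**Lemma 8 (time).** A trial takes expected time $O\bigl(n+\frac{nK}{D}\log H\bigr)$. If $H=D_*$, it takes expected time $O\bigl(|V|+\frac{nK}{D}\log n\bigr)$.

*Proof.* Work arrays are allocated once, and restored after each trial by undoing its changes. Setup therefore costs $O(|V|+1)$. Apart from tests and deletions, the ticks cost $O(T)=O(\frac{nK}D\log H)$.

The sum $\sum_pY_p$ starts at $n+n/(KH)$. It ends at least $n-G(K)$, because at most $G(K)$ points are accepted. A tick tests $p$ with probability at most $r_pw_p$. Summing Lemma 6 over all points and ticks gives
$$\mathbb E[\text{number of tests}]\le2\varepsilon^{-2}\left(\frac n{KH}+G(K)\right).$$

After $j$ acceptances, $|U|\le ne^{-j/K}$. So the sum of $\kappa$ over all accepting tests is always at most
$$\sum_{j\ge0}\min\{n/D,\ ne^{-j/K}\}\le\frac nD\,(K\ln D+1+2K)=O\!\left(\frac{nK}D\log H\right).$$
This also bounds the cost of the deletions. By Lemma 5, the expected total time is
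$$O\!\left(|V|+\frac nH+G(K)\min\{K,F\}+\frac{nK}D\log H\right).$$

If $H\ge n^{1/3}$, then $G(K)F\le KF\ln(en)=O(\frac{nK}D\log H)$. Otherwise $K\le n^{1/3}/\gamma$, so $G(K)K=O(n)$. Finally, $n/H<2$ when $H=D_*$. Both claims follow. ∎

### 4.3 From expected time to high probability

Define the *budget* $b$ of a trial to be twice its bound from Lemma 8, using the second bound when $H=D_*$. The procedure **Call$(K,D)$** runs the trial, and restarts it with fresh randomness whenever its time exceeds $b$.

Each run finishes within budget with probability at least $1/2$. Conditioning on this event at most doubles the failure probability. So, given any past,
$$K\ge(1+\varepsilon)^4k_s\quad\Longrightarrow\quad\Pr[\mathrm{Call}(K,D)\text{ fails}]\le6K\delta. \tag{3}$$

**Lemma 9.** An adaptively chosen sequence of calls with budgets $b_1,b_2,\dots$ takes total time $O(\sum_ib_i+n\log^2n)$ with probability at least $1-n^{-5}$.

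*Proof.* Every budget is at most some $B=O(n\log n)$. Let $g_i$ be the number of runs in call $i$. Given the past, $g_i$ is stochastically dominated by a geometric variable of mean 2. Hence
$$\mathbb E\,e^{g_i/4}\le \frac{e^{1/4}}{2-e^{1/4}}<e.$$
By Jensen's inequality, $\mathbb E\,e^{b_ig_i/(4B)}\le e^{b_i/B}$. So $\exp\bigl(\sum_i b_i(g_i-4)/(4B)\bigr)$ is a supermartingale. By Ville's inequality, $\sum_i b_ig_i\le4\sum_i b_i+20B\ln n$ except with probability $n^{-5}$. ∎

It therefore suffices to bound the sum of the budgets over all sources.

## 5. Proof of Theorem 1

### 5.1 Searching for the degree

Trying each guess $K$ with a proportional level $D$ would cost an extra logarithmic factor. We instead raise $K$ and lower $D$. The ratio $K/D$ then grows geometrically, and only the last few calls are expensive.

**Phase$(H)$.** Let $V=P\setminus\{s\}$, $K=1$ and $D=H$. While $D\ge\max\{1,\gamma K\}$, run $\mathrm{Call}(K,D)$.

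- If it succeeds with the set $N$, record $(N,D)$ and halve $D$.
- If it fails, set $K\leftarrow\min\{n,(1+\varepsilon)K\}$.

If any pair was recorded, output $(N\cup R_{D'})\setminus\{s\}$ for the last recorded pair $(N,D')$.

Every output covers all targets. Let $\hat K$ be the final value of $K$. Say that the phase *errs* if some call with $K\ge(1+\varepsilon)^4k_s$ fails.

**Lemma 10.**

1. The budgets of a phase sum to $O(n\log H)$.
2. A phase errs with probability at most $(\gamma/H)^{10}$.
3. Always $\hat K\le2H/\gamma$. If the phase does not err, then $\hat K\le(1+\varepsilon)^5k_s$.
4. Any output has size at most $(1+\varepsilon)G(\hat K)$.
5. Phase$(D_*)$ always produces an output. A phase that neither errs nor produces an output has $H\le k_s$.

*Proof.* (1) Every call has $K\le H/\gamma$, and calls with $K=n$ succeed. So there are at most $1+\log H$ successes and at most $1+\log_{1+\varepsilon}(H/\gamma)$ failures.

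Between consecutive calls, $K/D$ grows by a factor of at least $1+\varepsilon$, except possibly once when $K$ reaches $n$. Also $K/D\le1/\gamma$ in every call. Hence $\sum K/D=O(1)$, and Lemma 8 gives the claim.

(2) There are at most $(H/\gamma)^2$ calls. By (3), the error probability is at most $6(H/\gamma)^3\delta\le(\gamma/H)^{10}$.

(3) Either $\hat K=1$, or $\hat K\le(1+\varepsilon)K$ for the value $K$ of the last failed call. Both bounds follow.

(4) The final value of $D$ is $D'/2$, and it is less than $\max\{1,\gamma\hat K\}$. So either $D'=1$, in which case $R_{D'}=\emptyset$, or $D'<2\gamma\hat K$. In the latter case, Lemma 4 and (1) give
$$|R_{D'}|\le2c_0\sqrt{2\gamma}\,G(\hat K)=\varepsilon G(\hat K).$$
In both cases $|N|\le G(\hat K)$.

(5) If there is no output, then $H<\gamma\hat K$. This is impossible for $H=D_*$, since $\hat K\le n$. If the phase does not err, it gives $H<\gamma(1+\varepsilon)^5k_s\le k_s$. ∎

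### 5.2 Part (b)

Run Phase$(D_*)$ for every source. The budgets sum to $O(n^2\log n)$. Except with probability $n^{-9}$, no phase errs. In that case, Lemma 10 and (1) bound every out-degree by $(1+\varepsilon)^6G(k_s)$.

### 5.3 Part (a)

For each source independently, run Phase$(H)$ starting with $H=2$. Until an output is produced, replace $H$ by $\min\{H^2,D_*\}$ and repeat. Let $H_s$ and $\hat K_s$ be the values of $H$ and $\hat K$ in the last phase. The budgets for $s$ sum to $O(n\log H_s)$.

Each source has at most two phases with $H\ge\sqrt n$. Except with probability $2n^{-4}$, none of these errs for any source.

Smaller phases may err, but their total effect is small. Let $X_s$ be the sum of the values $H<\sqrt n$ over the phases of $s$ that are executed and err. The variables $X_s$ are independent and lie in $[0,2\sqrt n]$. Moreover,
$$\mathbb EX_s\le\sum_HH(\gamma/H)^{10}\le\gamma^{10}.$$
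Since $e^x\le1+2x$ on $[0,1]$, we have $\mathbb E\,e^{X_s/(2\sqrt n)}\le e^{\gamma^{10}/\sqrt n}$. Therefore
$$\Pr\Bigl[\sum_sX_s>\gamma^2n\Bigr]\le e^{-\gamma^2\sqrt n/4}.$$
Assume now that $\sum_sX_s\le\gamma^2n$ and that no phase with $H\ge\sqrt n$ errs.

*Size.* By Lemma 10(3), $\hat K_s\le(1+\varepsilon)^5k_s+2X_s/\gamma$. So the average of the $\hat K_s$ is at most $(1+\varepsilon)^5\bar k+2\gamma\le(1+\varepsilon)^6\bar k$. By concavity of $G$ and (1),
$$|E|\le(1+\varepsilon)\sum_sG(\hat K_s)\le(1+\varepsilon)^7\,n\,G(\bar k)=(1+\varepsilon)^7\bigl(1+\ln(n/\bar k)\bigr)\mathrm{OPT}.$$

*Time.* By Lemma 10(5), a phase without output has $H\le k_s+X_s$. Hence $H_s\le2(k_s+X_s)^2$. By concavity of the logarithm,
$$\sum_s\log H_s\le n+2n\log(\bar k+1).$$
The budgets thus sum to $O(n^2\log2\bar k)$.

### 5.4 Part (c)

Fix a source. By (2), each point of an optimal neighborhood covers at most $n/D$ points of $U_D$. Therefore
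$$|U_D|\le k_sn/D. \tag{4}$$

Draw $\lceil\log^3n\rceil$ uniform samples from $P$. Say that level $D$ *passes* if at most a $2/\log n$ fraction of the samples lie in $U_D$. Checking all levels takes $O(\log^4n)$ time.

By Chernoff bounds, the following holds for all sources and levels except with probability $e^{-\Omega(\log^2n)}$: a level with $|U_D|\le n/\log n$ passes, and a passing level has $|U_D|\le4n/\log n$. Assume this. By (4), every level $D\ge k_s\log n$ passes.

If no level passes, then $n=O(k_s\log n)$, and we output $P\setminus\{s\}$. Otherwise let $D_0$ be the least passing level, so $D_0\le2k_s\log n$. Compute $V=U_{D_0}$ in $O(n)$ time.

Run Phase$(D_*)$ on this $V$, with the stricter loop condition $D\ge K\log n$. As in Lemma 10, there are $O(\log n)$ calls, and now $\sum K/D=O(1/\log n)$. By the second bound of Lemma 8, the budgets sum to $O(|V|\log n+n)=O(n)$.

Lemma 10(2) and (3) hold with the same proofs. So, except with probability $n^{-9}$, we have $\hat K=O(k_s)$ for all sources. There are two cases.

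- If no call succeeded, then $D_*<\hat K\log n$. Again $n=O(k_s\log n)$, and we output $P\setminus\{s\}$.
- Otherwise the last recorded pair $(N,D')$ has $D'<2\hat K\log n$. We output $(N\cup R_{D'}\cup R_{D_0})\setminus\{s\}$. This set covers all targets and has size at most $G(\hat K)+c_0G(D')+c_0G(D_0)=O(k_s\log^2n)$.

In all three parts, Lemmas 4 and 9 turn the budget bounds into the stated time bounds. In each part the failure probabilities sum to less than $n^{-3}$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

We use the following result of Dinur and Steurer [DS, Corollary 1.5], which builds on Moshkovitz [M].

> For every $\eta>0$, it is NP-hard to approximate Set Cover within $(1-\eta)$ times the natural logarithm of the instance size.

Assume without loss of generality that $\varepsilon$ is rational, and put $\eta=\varepsilon/20$. Take a Set Cover instance with optimum $k$. Let $z$ be the larger of its number of elements and its number of sets, so $z$ is at most the instance size.

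Given a polynomial-time algorithm with the ratio in Theorem 2(a) or (b), we will find a cover of size at most $(1-\eta)k\ln z$. We may assume that $z$ is large.

First run greedy. By Lemma 3, it returns a cover of size $g\le k\ln(ez/k)$. If $g>z^{2\eta}$, then $k>z^{2\eta}/\ln(ez)$, and hence $g\le(1-\eta)k\ln z$. So assume $g\le z^{2\eta}$.

### 6.1 The points

Choose a prime $q\in[z^{3\eta},2z^{3\eta}]$. Put
$$r=\lceil\log^2z\rceil\ \text{ in case (a)},\qquad r=\left\lceil\bigl(2z^{\theta(1+16\eta)}\bigr)^{1/(1-\theta)}\right\rceil\ \text{ in case (b)}.$$
Let $L=rq^5z$. Choose an integer $\ell$, depending only on $\eta$ and $\theta$, such that $q^\ell\ge L$.

The points are partitioned into *blocks*.

- The *client block* has $L$ points. Each client $s$ is assigned a distinct polynomial $f_s$ over $\mathbb F_q$ of degree less than $\ell$.
- The *set block* has a point $(c,S)$ for each $c\in[r]$ and each set $S$ of the instance.
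- For each $c\in[r]$ and $a,b\in\mathbb F_q$, the *element block* $B_{c,a,b}$ contains one copy of every element.

We call $c$ the *index* of a set point or element point. Client $s$ *owns* the blocks $B_{c,a,f_s(a)}$ for all $c$ and $a$. For each index, a client owns $q$ blocks, and two distinct clients own fewer than $\ell$ blocks in common.

There are at most $2rq^2z$ non-clients, so $n\le2L\le rz^{1+16\eta}$. In both cases the assumed approximation ratio is therefore at most
$$(1-\varepsilon)(1+16\eta+o(1))\ln z\le(1-3\eta)\ln z. \tag{5}$$

### 6.2 The metric

Let $h=\lceil\log n\rceil$. Within each block, give the points distinct labels in $\{0,1\}^h$. For distinct points $x,y$, define
$$u(x,y)=\begin{cases}(2\alpha)^{-i}&\text{if they share a block and their labels first differ at position }i\ge1,\\ 1&\text{if they are non-clients in different blocks},\\ \alpha&\text{if exactly one of them is a client.}\end{cases}$$
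This is an ultrametric.

Put $\sigma=(2\alpha)^{-h}$ and $\beta=\sigma^2/(20n\alpha^2)$. Let $d_0$ equal $u$, with two symmetric exceptions:

- $d_0((c,S),x)=1-4\beta$ if $x$ is a copy with index $c$ of an element of $S$;
- $d_0(s,x)=\alpha(1-2\beta)$ if client $s$ owns the block of $x$.

In case (b), let $d=d_0$. In case (a), process the pairs one at a time. Multiply each distance by a factor in $\{1-j\beta/n^2:0\le j\le n^2\}$ that makes it differ from all earlier distances, and call the result $d$.

In both cases $(1-\beta)d_0\le d\le d_0$ and $(1-5\beta)u\le d\le u$. The distances are rationals computable in polynomial time.

**Claim.** $d$ is a Euclidean metric.

*Proof.* Let $0=\sigma_0<\sigma_1<\dots<\sigma_m=\alpha$ be the values of $u$. Then
$$\alpha^2-u(x,y)^2=\sum_{j=1}^m(\sigma_j^2-\sigma_{j-1}^2)\,\mathbf 1[u(x,y)<\sigma_j].$$
Each indicator is the matrix of an equivalence relation, and so is positive semidefinite. The first one is the identity matrix. Thus the matrix $(\alpha^2-u(x,y)^2)$ has least eigenvalue at least $\sigma^2$.

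Replacing $u$ by $d$ changes each entry by at most $10\beta\alpha^2$. It therefore changes the matrix by at most $10n\beta\alpha^2=\sigma^2/2$ in operator norm. So $\frac12(\alpha^2-d(x,y)^2)$ is the Gram matrix of $n$ vectors in $\mathbb R^n$. Their pairwise distances are $d(x,y)$. ∎

### 6.3 An upper bound on OPT

Since $u/2<d\le u$ on distinct pairs, a point $p$ covers $y$ for the source $x$ whenever $\alpha u(p,y)\le u(x,y)/2$. This has two consequences.

- Any one point of a block not containing $x$ covers that entire block.
- The rest of $x$'s own block is covered by at most $h$ points. For each position $i$, take one point of the block whose label first differs from that of $x$ at position $i$, if there is one.

Each non-client therefore needs at most $rq^2+1+h\le2rq^2$ edges. Together the non-clients need at most $4rL/q$ edges.

A client $s$ uses at most $h$ edges inside its own block. It also uses the $rk$ edges to the points $(c,S)$, where $c\in[r]$ and $S$ belongs to an optimal cover. These edges cover the set block. They also cover every element point $x$: one of these set points is within distance $1-4\beta$ of $x$, whereas
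$$d(s,x)/\alpha\ge(1-2\beta)(1-\beta)>1-4\beta.$$
Since $h=o(r)$,
$$\mathrm{OPT}\le L\,(rk+h+4r/q)=(1+o(1))\,Lrk. \tag{6}$$

### 6.4 Recovering a cover

Let $x$ lie in a block with index $c$ owned by a client $s$. If $y$ covers $x$ for $s$, then $d(y,x)<1-2\beta$, and so $d_0(y,x)<1$. Hence $y$ is one of the following:

1. a point of the block of $x$;
2. a set point $(c,S)$, where $S$ contains the element of which $x$ is a copy;
3. another client that owns the block of $x$.

In case (b) the third option is impossible, since it would give $d(y,x)=\alpha(1-2\beta)\ge1-2\beta$. So in that case every client needs a neighbor of each index. Clients form at least half of the points, so
$$\bar k\ge r/2\ge(rz^{1+16\eta})^\theta\ge n^\theta.$$
In both cases, then, the metric belongs to the class named in Theorem 2.

Run the assumed algorithm, and choose a client $s$ of least out-degree $\Delta$. By (5) and (6),
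$$\Delta/r\le|E|/(Lr)\le(1-\eta)k\ln z.$$
If $g\le\Delta/r$, return the greedy cover. Otherwise $\Delta/r<g\le z^{2\eta}$. Choose an index $c$ carried by at most $\Delta/r$ out-neighbors of $s$.

Consider the $q$ blocks with index $c$ owned by $s$. Call such a block *spoiled* if some point in it is covered by an out-neighbor of $s$ of type 1 or type 3.

- In case (a), each out-neighbor spoils at most $\ell$ blocks. So at most $\ell\Delta\le\ell rz^{2\eta}<q$ blocks are spoiled.
- In case (b), only type 1 can spoil a block. So at most $\Delta/r<q$ blocks are spoiled.

Some block is therefore unspoiled, and all its points are covered by out-neighbors $(c,S)$ of $s$. The corresponding sets $S$ cover the original instance. There are at most $\Delta/r\le(1-\eta)k\ln z$ of them. This proves Theorem 2. ∎

The same reduction rules out randomized polynomial-time algorithms with these ratios, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
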